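# Oracle Inequalities for Refitting After Cross-Validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-validation selects a tuning parameter on subsamples, and the estimator is then refitted on all data. General oracle inequalities cover the subsample fits but not this last step. We settle the matter for penalized least squares with Gaussian designs. The usual refit can be inconsistent even though the selected subsample fits are consistent, and no fixed rescaling of the tuning parameter repairs this. However, if the tuning parameter is read off the residuals, in a way that resembles the TREX, refitting costs at most a factor close to one and a remainder of order $(\log n)/n$. This holds for every convex penalty, covariance matrix, dimension, and regression vector.

**Keywords:** cross-validation · refitting · tuning parameters · oracle inequalities

## 1 Introduction

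Penalized estimators are usually tuned by $K$-fold cross-validation [1]. The procedure has two steps: it selects a tuning parameter by comparing fits on subsamples, and it refits with that parameter on the full sample. The first step is well understood, as the selected subsample fits satisfy oracle inequalities in great generality [13, 23].

Practitioners, however, report the refit. Whether it inherits those inequalities has remained open outside of special cases such as the LASSO and ridge regression. The difficulty is that the refit is never validated, and the same tuning parameter can act very differently at two sample sizes.

Our approach has a parallel in the analysis of the TREX by Bien, Gaynanova, Lederer, and Müller [5]. They treat the correlation between the design and the residuals of a fit as that fit's implicit tuning parameter, and they compare the fit with a reference estimator tuned by this quantity. We make a similar comparison across sample sizes and obtain three results.

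- The usual refit satisfies no general oracle inequality, whatever constant the tuning parameter is multiplied by.
- A refit tuned by the residuals satisfies an oracle inequality with leading constant arbitrarily close to one, for all convex penalties.
- This refit also comes within a factor $1+O(1/K)$ of the best full-sample candidate, provided that this candidate is accurate and does not nearly interpolate.

We fix the setting and discuss earlier work below. Section 2 describes the procedures, Section 3 contains the results for norm penalties, and Section 4 extends them to convex penalties. Section 5 discusses limitations. All proofs are in the Appendix.

### Framework and Notation

The data follow the model
$$Y=X\beta^*+\varepsilon,$$
where $X\in\mathbb R^{n\times p}$ has independent $N(0,\Sigma)$ rows and $\Sigma$ is positive definite. The noise $\varepsilon\neq0$ is independent of $X$. We condition on it, so it can be any fixed vector, and we set $\sigma^2:=\|\varepsilon\|^2/n$. Nothing is assumed about $p$, $\beta^*$, or the size of the eigenvalues of $\Sigma$. The prediction loss is
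$$R(\beta):=(\beta-\beta^*)^\top\Sigma(\beta-\beta^*).$$

We write $\|\cdot\|$ for the Euclidean norm, $\Omega$ for an arbitrary norm on $\mathbb R^p$, and $\Omega^*$ for its dual. A training set is a fixed $I\subset\{1,\dots,n\}$ of size $m$ with $q:=1-m/n\in(0,1/2]$, and $(Y_I,X_I)$ denotes its data. Throughout, $\alpha\in(0,1)$ and $\eta\in(0,1]$, and $C$ is a sufficiently large absolute constant that may differ between statements.

### Related Literature

General theories of cross-validation avoid the refit. Lecué and Mitchell [13] and Feng and Simon [10] average the subsample fits, and [13] reaches the classical procedure only under additional assumptions. Other modified procedures are studied in [7, 8].

The closest result on the refit itself is due to Chetverikov, Liao, and Chernozhukov [9]. For the LASSO with an $s$-sparse target, they bound the loss by order $s\log(p)\log(pn)/n$ under eigenvalue and growth conditions. They allow non-Gaussian designs, so our results do not subsume theirs, but their argument is specific to the LASSO. Miolane and Montanari [17] treat the LASSO with isotropic Gaussian designs and $p\asymp n$. Liu and Dobriban [16] propose a fixed rescaling of the cross-validated ridge parameter. Another line of work bypasses refitting by estimating the loss of full-sample fits directly, typically for $p\asymp n$ [2, 3, 15].

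Our proofs use Gordon's inequality [11] in the form given in [22], and they localize minimizers by comparing objective values at different radii, as in [6, 20]. An important precursor is the work of Oymak, Thrampoulidis, and Hassibi [20]. Their small-noise formulas show that the best tuning of square-root estimators does not depend on the sample size.

## 2 A Brief Review of Cross-Validation and Self-Normalization

The penalized estimator on a training set $I$ is
$$\tilde\beta_I(\lambda)\in\operatorname*{arg\,min}_\beta\Big\{\frac{1}{2m}\|Y_I-X_I\beta\|^2+\lambda\Omega(\beta)\Big\}\qquad(\lambda>0).\tag{1}$$
Its square-root version [4, 21] is
$$\bar\beta_I(\gamma)\in\operatorname*{arg\,min}_\beta\big\{\|Y_I-X_I\beta\|+\gamma\Omega(\beta)\big\}\qquad(\gamma>0).\tag{2}$$
We drop the subscript for the full sample, in which case $n$ replaces $m$ in (1).

Cross-validation splits the sample into $K\ge2$ folds $V_k$ of equal size, with training sets $I_k:=V_k^c$. Each candidate $j\in\{1,\dots,M\}$ provides fits $\beta_{kj}$ that depend only on the data in $I_k$. The selected candidate is
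$$\hat\jmath\in\operatorname*{arg\,min}_j\sum_{k=1}^K\|Y_{V_k}-X_{V_k}\beta_{kj}\|^2,$$
and we write $\bar R(j):=\sum_kR(\beta_{kj})/K$.

Usually $\beta_{kj}=\tilde\beta_{I_k}(\lambda_j)$, and the final estimator is $\tilde\beta(\tau\hat\lambda)$ with $\hat\lambda:=\lambda_{\hat\jmath}$ and a constant $\tau$. The default is $\tau=1$. Working with unnormalized squared errors amounts to $\tau=m/n$, and LASSO theory suggests $\tau=\sqrt{m/n}$.

The TREX [14] replaces the unknown effective noise $\Omega^*(X^\top\varepsilon)$ by its residual counterpart, and the bounds in [5] are stated in terms of this counterpart. For a fit (1) with residual $r:=Y_I-X_I\tilde\beta_I(\lambda)$, we similarly define
$$\hat u:=\Omega^*(X_I^\top r),\qquad\hat\gamma:=\hat u/\|r\|.\tag{3}$$
We carry $\hat\gamma$, rather than $\lambda$, over to the full sample. The following definition isolates the property that we need.

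**Definition 1.** A pair $(\beta,\gamma)$ with $\gamma>0$ is *calibrated on $I$* if some unit vector $w$ satisfies
$$w^\top(Y_I-X_I\beta)=\|Y_I-X_I\beta\|\qquad\text{and}\qquad X_I^\top w\in\gamma\,\partial\Omega(\beta).$$
A *self-normalized refit* of this pair is any full-sample solution $\bar\beta(\gamma)$.

Suppose that $X_I^\top Y_I\ne0$, which holds almost surely under Assumption 1 below. The optimality conditions then provide two sources of calibrated pairs.

- Every fit (1) is calibrated with the level (3) and $w=r/\|r\|$.
- A fit (2) with non-zero residual is calibrated with its own level $\gamma$. If it interpolates, it has a multiplier $w$ with $0<\|w\|\le1$ and is calibrated with level $\gamma/\|w\|$.

A refit that does not interpolate also solves (1) on the full sample, with tuning parameter $\gamma\|Y-X\bar\beta(\gamma)\|/n$. Self-normalization therefore selects a point on the usual solution path.

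## 3 Theoretical Guarantees for Refitting

We need one condition on the noise.

**Assumption 1.** The held-out noise satisfies $\|\varepsilon_{I^c}\|^2\le\frac54q\|\varepsilon\|^2$.

In words, the held-out observations carry at most $5/4$ of their proportional share of the noise. For fixed $q$ and i.i.d. noise with finite variance, this holds with probability tending to one. In statements about cross-validation, we impose it on each $I_k$, with $q=1/K$.

### 3.1 Review of Bounds for Cross-Validation, and Their Limits

The selection step obeys a bound of a well-known type [13, 23].

**Lemma 1.** *Let Assumption 1 hold, and suppose that $CK\log(KM/\alpha)\le\eta^2n$. With probability at least $1-\alpha$, all candidates $j$ satisfy*
$$\bar R(\hat\jmath)\le(1+\eta)\bar R(j)+\frac{CK\sigma^2\log(KM/\alpha)}{\eta n}.$$

The left-hand side concerns only the subsample fits. Our first result shows that it cannot be replaced by the loss of the usual refit, even at the price of larger constants.

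**Theorem 1.** *Fix $K\ge2$ and $\tau>0$. Let $p=n^2+2$ and $\Sigma=\mathrm I_p$, let the noise be standard Gaussian, and cross-validate (1) over the multiples of $1/n$ in $[1/100,1]$. There are norms $\Omega$ and vectors $\beta^*$, depending on $n$, such that almost surely*
$$\bar R(\hat\jmath)\to0\qquad\text{but}\qquad\liminf R\big(\tilde\beta(\tau\hat\lambda)\big)>0$$
*as $n\to\infty$ through multiples of $K$.*

In the example, many irrelevant predictors absorb part of the noise and thereby offset the shrinkage of a relevant coefficient. The two effects cancel at exactly one value of $\lambda$. How this value changes with the sample size depends on how much noise is absorbed, so no fixed $\tau$ can track it.

### 3.2 Bounds for the Self-Normalized Refit

Our main result compares the refit directly with the fit from which its level was taken.

**Theorem 2.** *Let Assumption 1 hold, and suppose that*
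$$\Delta:=\frac{C\log(n/\alpha)}{\eta^2q^2n}\le1.$$
*With probability at least $1-\alpha$, the following holds for all pairs $(\beta,\gamma)$ that are calibrated on $I$ and satisfy $R(\beta)\le e^{2n}\sigma^2$. Every self-normalized refit obeys*
$$R\big(\bar\beta(\gamma)\big)\le(1+\eta)\max\{R(\beta),\,\sigma^2\Delta\}.$$

The bound holds simultaneously along the entire path, so the tuning parameter can be selected by any data-dependent rule. It requires neither a compatibility condition nor a lower bound on the tuning parameter, and it covers interpolating fits. The restriction $R(\beta)\le e^{2n}\sigma^2$ only limits the range of a union bound.

Now suppose that each $\beta_{kj}$ is calibrated on $I_k$, and let $\hat\beta_k$ be a self-normalized refit of $\beta_{k\hat\jmath}$.

**Corollary 1.** *Let Assumption 1 hold, and suppose that $\Delta:=CK^2\log(nM/\alpha)/(\eta^2n)\le1$. With probability at least $1-\alpha$, all candidates $j$ with $\bar R(j)\le e^n\sigma^2$ satisfy*
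$$\frac1K\sum_{k=1}^KR(\hat\beta_k)\le(1+\eta)\bar R(j)+\sigma^2\Delta.$$

For candidates (1), the left-hand side is the average loss when the level (3) is taken from a randomly chosen fold. Any fixed fold loses at most a further factor $K$.

For candidates (2), the $K$ refits solve the same problem unless a selected fit interpolates. Corollary 1 then concerns a single estimator, namely the one produced by the unmodified cross-validation procedure applied to the square-root form. In particular, Theorem 1 and Corollary 1 together show that the form in which the path is parametrized decides whether refitting is safe.

Any guarantee for one well-tuned candidate now passes to the refit. Consider, for example, the estimation of a $d\times d$ matrix of rank $r$ from $n\gtrsim rd$ isotropic Gaussian measurements with Gaussian noise. The nuclear-norm estimator with $\lambda$ a sufficiently large multiple of $\sigma\sqrt{d/n}$ has loss $O(\sigma^2rd/n)$ [19]. For fixed $K$ and any grid that contains such a value, the refit has loss $O(\sigma^2(rd+\log(nM))/n)$.

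The benchmark in Corollary 1 uses only a fraction $1-1/K$ of the data. To compete with full-sample fits, we need a converse of Theorem 2. It applies to fits of the following kind.

**Assumption 2.** The full-sample fit $\bar\beta(\gamma)$ satisfies
$$R\big(\bar\beta(\gamma)\big)\le\sigma^2/2500\qquad\text{and}\qquad\|Y-X\bar\beta(\gamma)\|\ge\tfrac43q\|\varepsilon\|.$$

The second condition excludes near-interpolation and becomes weaker as $K$ grows. Both conditions hold eventually if the fit is consistent in and out of sample. We have not optimized the constants.

**Theorem 3.** *Let Assumption 1 hold, and suppose that $\Delta:=C\log(n/\alpha)/(q^4n)\le1$. With probability at least $1-\alpha$, the following holds for all $\gamma>0$ and all fits $\bar\beta(\gamma)$ that satisfy Assumption 2. Every training solution at the same level obeys*
$$R\big(\bar\beta_I(\gamma)\big)\le\max\big\{(1+24q)^2R\big(\bar\beta(\gamma)\big),\,\sigma^2\Delta\big\}.$$

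**Corollary 2.** *Let Assumption 1 hold, and cross-validate (2) over a set $\Gamma$ of $M$ levels. Suppose that $\Delta:=CK^4\log(nM/\alpha)/n\le1$. With probability at least $1-\alpha$, all fits $\bar\beta(\gamma)$ with $\gamma\in\Gamma$ that satisfy Assumption 2 obey*
$$\frac1K\sum_{k=1}^KR(\hat\beta_k)\le\Big(1+\frac CK\Big)R\big(\bar\beta(\gamma)\big)+\sigma^2\Delta.$$

Suppose that the best full-sample candidate satisfies Assumption 2 and that its loss is of larger order than $\sigma^2\log(nM)/n$. Letting $K$ grow slowly then makes the procedure asymptotically optimal, with leading constant one.

## 4 Generalizations to Convex Penalties

The proofs use no property of a norm other than convexity. Let $h:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ be proper, lower semicontinuous, and convex, and replace $\Omega$ by $h$ in (1), (2), and Definition 1. This covers the elastic net, total variation and other seminorms, and penalties combined with shape constraints. A fit (1) with residual $r\ne0$ is calibrated with level $m\lambda/\|r\|$. For norms and non-zero fits, this agrees with (3).

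**Theorem 4.** *Theorems 2 and 3 hold with $h$ in place of $\Omega$ and with the same constants. On the respective events, the solutions whose losses they bound exist.*

Each candidate can also have its own deterministic penalty $h_j$. One can thus tune several parameters at once, or choose among different types of regularization.

**Corollary 3.** *Corollary 1 holds for candidates with penalties $h_1,\dots,h_M$. Candidates that lack a calibrated fit on some fold are omitted from both the selection and the comparison.*

## 5 Discussion

For Gaussian designs, the question of whether refitting preserves the guarantees of cross-validation has a two-part answer. In general it does not if the selected $\lambda$ is reused, up to any fixed factor. It does, for every convex penalty, if one reuses the normalized residual correlation.

Theorem 2 also implies that the optimally tuned loss on $n$ observations is at most that on $m$ observations, up to the stated factor and remainder. This is an approximate version, for all convex penalties, of the monotonicity studied for ridge regression in [18].

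Our results have three limitations. First, the positive results rely on Gaussian designs that are independent of the noise. Second, the remainders grow with $K$ and do not cover leave-one-out cross-validation. Third, the comparison with full-sample fits requires Assumption 2. It would be interesting to see how far each of these can be relaxed.

## A Auxiliary Results

We work with a general penalty $h$, so that Appendices B and C together prove Theorem 4.

Write $X=G\Sigma^{1/2}$ with a standard Gaussian matrix $G$. Set $\delta:=\Sigma^{1/2}(\beta-\beta^*)$ and $H(\delta):=h(\beta)$, so that $R(\beta)=\|\delta\|^2$. The index $N\in\{m,n\}$ refers to the training sample or the full sample, with data $(\varepsilon_N,G_N)$. Define
$$F_N(\delta):=\|\varepsilon_N-G_N\delta\|+\gamma H(\delta),\qquad s_N(t):=\sqrt{\|\varepsilon_N\|^2+Nt^2},\qquad D:=s_n-s_m.$$

**Lemma 2.** *Under Assumption 1, $0\le D\le\frac54q\,s_n$ and $D'\ge\frac q4s_n'\ge0$ on $[0,\infty)$.*

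*Proof.* Assumption 1 gives $(1-\frac54q)s_n^2\le s_m^2\le s_n^2$, which implies the first claim. It also gives
$$D'(t)=\frac{nt}{s_n(t)}-\frac{mt}{s_m(t)}\ge\Big(1-\frac{1-q}{\sqrt{1-5q/4}}\Big)s_n'(t).$$
The factor in parentheses is at least $q/4$, because for $q\le1/2$,
$$(1-q/4)^2(1-5q/4)-(1-q)^2=q\,(1/4-5q/16-5q^2/64)\ge0.\qquad\square$$

For a non-empty compact $A\subset\mathbb R^p$ and $z\sim N(0,\mathrm I_p)$, define
$$d_N(A):=\min_{\delta\in A}\|\varepsilon_N-G_N\delta\|,\qquad\kappa_N(A):=\max_{\|w\|=1}\min_{\delta\in A}w^\top(\varepsilon_N-G_N\delta),$$
$$a_N(A):=\mathbb E\min_{\delta\in A}\big\{s_N(\|\delta\|)-z^\top\delta\big\}.$$
If $A$ is convex, the minimax theorem over the unit ball gives $d_N(A)=\max\{\kappa_N(A),0\}$.

Calibration enters through one inequality. Let $(\delta^\circ,\gamma)$ be calibrated on sample $N$ with unit vector $w$. The subgradient inequality gives $w^\top(\varepsilon_N-G_N\delta)+\gamma H(\delta)\ge F_N(\delta^\circ)$ for all $\delta$. Hence
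$$\kappa_N(A)\ge F_N(\delta^\circ)-\gamma\ell\qquad\text{whenever }H\le\ell\text{ on }A.\tag{4}$$

We use the compact sets
$$A(r,r',\ell):=\{\delta:\ r\le\|\delta\|\le r',\ H(\delta)\le\ell\}.$$

**Lemma 3.** *Let Assumption 1 hold. Let $0\le r\le r'\le t$, $t\ge\sigma/\sqrt n$, $1\le L\le\sqrt m$, and $\xi:=7Lt$. With probability at least $1-200ne^{-L^2/2}$, both values of $N$ and all real $\ell$ with $A:=A(r,r',\ell)\ne\emptyset$ satisfy*
$$d_N(A)\ge a_N(A)-\xi,\tag{5}$$
$$\kappa_N(A)\le\max\{a_N(A),-s_n(t)\}+\xi.\tag{6}$$
*If $r=0$, then $A$ is convex, and (6) implies*
$$d_N(A)\le\max\{a_N(A),0\}+\xi.\tag{7}$$

*Proof.* We use Gordon's inequality in the following form [22, Theorem 3]. Let $S,U$ be compact, let $\psi$ be continuous, and let the matrix $B$ and the vectors $g,g'$ be independent and standard Gaussian. Then for all $c$,
$$\mathbb P\Big(\min_{x\in S}\max_{y\in U}\{y^\top Bx+\psi(x,y)\}<c\Big)\le2\,\mathbb P\Big(\min_{x\in S}\max_{y\in U}\{\|x\|g^\top y+\|y\|g'^\top x+\psi(x,y)\}\le c\Big).$$

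**Step 1: one set.** Fix $N$ and $\ell$. With $g\sim N(0,\mathrm I_N)$ independent of $z$, let
$$\phi:=\min_{\delta\in A}\Big\{\big\|\varepsilon_N-\|\delta\|g\big\|-z^\top\delta\Big\}.$$
Applying Gordon's inequality to $d_N(A)=\min_{\delta\in A}\max_{\|w\|=1}w^\top(\varepsilon_N-G_N\delta)$ gives
$$\mathbb P(d_N(A)<c)\le2\,\mathbb P(\phi\le c).$$
Applying it to $-\kappa_N(A)$, with the unit sphere as the outer set, and using $\max\min\le\min\max$ gives
$$\mathbb P(\kappa_N(A)>c)\le2\,\mathbb P(\phi\ge c).$$

By Gaussian and chi-square tail bounds [12], with probability at least $1-4e^{-L^2/2}$,
$$|\varepsilon_N^\top g|\le L\|\varepsilon_N\|\qquad\text{and}\qquad\big|\|g\|^2-N\big|\le\sqrt{2N}L+L^2.$$
On this event, all $y\in[0,t]$ satisfy
$$\big|\|\varepsilon_N-yg\|-s_N(y)\big|\le\frac{2y|\varepsilon_N^\top g|+y^2\big|\|g\|^2-N\big|}{s_N(y)}\le4.5Lt,$$
because $s_N(y)\ge\max\{\|\varepsilon_N\|,y\sqrt N\}$ and $L\le\sqrt N$.

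The minimum in the definition of $a_N(A)$ is $t$-Lipschitz in $z$. It therefore lies within $Lt$ of its mean with probability at least $1-2e^{-L^2/2}$. Consequently, each of the events
$$\{d_N(A)<a_N(A)-6Lt\}\qquad\text{and}\qquad\{\kappa_N(A)>a_N(A)+6Lt\}$$
has probability at most $12e^{-L^2/2}$.

**Step 2: all levels.** The function $b(\ell):=\max\{a_N(A(r,r',\ell)),-s_n(t)\}$ is deterministic and non-increasing, with values in $[-s_n(t),s_n(t)]$. Since $s_n(t)/t\le n+1/2$, its domain splits into at most $2n+2$ intervals, on each of which $b\in[c,c+t)$ for some $c$.

Fix such an interval. For each $\ell$ in it, each of the events
$$\{d_N<c-6Lt\}\qquad\text{and}\qquad\{\kappa_N>c+t+6Lt\}$$
has probability at most $12e^{-L^2/2}$. This follows from Step 1, except for the first event when $b(\ell)=-s_n(t)$, in which case that event is empty.

Both $d_N$ and $\kappa_N$ are monotone in $\ell$. The union of either event over the interval is therefore an increasing union along a deterministic sequence, and it obeys the same probability bound. Outside these unions, (5) and (6) hold because $t+6Lt\le\xi$. The total failure probability is at most $2\cdot2\cdot(2n+2)\cdot12e^{-L^2/2}\le200ne^{-L^2/2}$. $\square$

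We also use the following consequence of convexity. Suppose that $\|\delta_0\|<t$ and that $F_N(\delta_0)$ is smaller than every value of $F_N$ on the sphere of radius $t$. Then $F_N$ has minimizers, and all of them have norm less than $t$.

From now on, $L:=\sqrt{2\log(10^4n^3/\alpha)}$.

## B Proof of a Generalization of Theorem 2

Set $\omega:=1800L/(\eta q\sqrt n)$. For $C$ large enough, $\omega^2\le\Delta\le1$. In particular, $L\le\sqrt m$ and $\eta\ge1/\sqrt n$.

Define the radii $t_j:=\omega\sigma(1+\eta)^{j/4}$ for $j\ge0$, and let $J$ be the first index with $t_J\ge e^n\sigma$. Then $J+1\le18n/\eta\le18n^{3/2}$. For each $j\le J$, apply Lemma 3 with $t=t_{j+1}$ to the families $A(0,t_j,\cdot)$ and $A(t_{j+1},t_{j+1},\cdot)$. All of these conclusions hold with probability at least $1-\alpha$, and we work on this event.

Let $(\delta^\circ,\gamma)$ be calibrated on $I$ with $\|\delta^\circ\|\le e^n\sigma$. Let $j$ be the first index with $\|\delta^\circ\|\le t_j$, and write
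$$t':=t_{j+1},\qquad\xi:=7Lt',\qquad V:=F_m(\delta^\circ).$$

**Step 1: the ball.** Let $A_0:=A(0,t_j,H(\delta^\circ))$ and $\rho:=\|\varepsilon_m-G_m\delta^\circ\|$. Since $\delta^\circ\in A_0$, (5) gives $a_m(A_0)\le\rho+\xi$. Since $D$ is non-decreasing, $a_n(A_0)\le a_m(A_0)+D(t_j)$. Hence (7) gives $d_n(A_0)\le\rho+D(t_j)+2\xi$, and therefore
$$\min_{A_0}F_n\le V+D(t_j)+2\xi.\tag{8}$$

**Step 2: the sphere.** Let $\|\delta\|=t'$ with $\ell:=H(\delta)<\infty$, and set $A_1:=A(t',t',\ell)$. By (4) and (6),
$$V-\gamma\ell\le\max\{a_m(A_1),-s_n(t')\}+\xi.$$
If the first term attains the maximum, then (5) and the identity $a_n(A_1)=a_m(A_1)+D(t')$ give
$$F_n(\delta)\ge a_n(A_1)-\xi+\gamma\ell\ge V+D(t')-2\xi.\tag{9}$$
Otherwise, $F_n(\delta)\ge\gamma\ell\ge V+s_n(t')-\xi$. Since $s_n\ge D$, the lower bound in (9) holds in this case as well.

**Step 3: comparison.** We have
$$t'^2-t_j^2=\big(1-(1+\eta)^{-1/2}\big)t'^2\ge\eta t'^2/4.$$
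Moreover, $t'\ge\omega\sigma$ and $\omega\le1$ imply $t'/\sqrt{\sigma^2+t'^2}\ge\omega/2$. Lemma 2 now yields
$$D(t')-D(t_j)\ge\frac q4\cdot\frac{n(t'^2-t_j^2)}{2s_n(t')}\ge\frac{q\eta\sqrt n\,\omega}{64}\,t'>28Lt'=4\xi.$$
The lower bound (9) thus exceeds the upper bound (8). Hence $F_n$ has minimizers, and each of them satisfies
$$\|\delta\|^2<t'^2\le(1+\eta)\max\{\|\delta^\circ\|^2,\omega^2\sigma^2\}.\qquad\square$$

## C Proof of a Generalization of Theorem 3

Set $t_*:=150L\sigma/(q^2\sqrt n)$. For $C$ large enough, $(50t_*)^2\le\sigma^2\Delta\le\sigma^2$. We consider the following triples $(t_-,t_0,t_1)$:

- **(a)** $\big(t,\ (1+q^2)t,\ (1+24q)t\big)$, for each $t=t_*(1+q^2)^j\le\sigma/50$ with $j\ge0$;
- **(b)** $(0,\ t_*,\ 20t_*)$, for which we set $t:=t_*$.

There are at most $n+1$ triples. For each, set $t_2:=(3t_0+t_1)/4$ and $\xi:=7Lt_1$. Apply Lemma 3, with radius bound $t_1$, to the families $A(0,t_0,\cdot)$, $A(t_-,t_0,\cdot)$, $A(0,t_2,\cdot)$, and $A(t_1,t_1,\cdot)$. All of these conclusions hold with probability at least $1-\alpha$.

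Let $\delta^\circ$ be a full-sample solution at level $\gamma$ that satisfies Assumption 2. Its residual is non-zero, so it is calibrated on the full sample. Write
$$\rho:=\|\varepsilon_n-G_n\delta^\circ\|,\qquad\ell_0:=H(\delta^\circ),\qquad V:=\rho+\gamma\ell_0.$$
Choose a triple with $t_-\le\|\delta^\circ\|\le t_0$. Since $t_-\le\sigma/50$, Lemma 2 and Assumption 2 give $D(t_-)\le\frac43q\|\varepsilon\|\le\rho$.

**Step 1: the ball.** Let $A_0:=A(t_-,t_0,\ell_0)$ and $B_0:=A(0,t_0,\ell_0)$. By (5), $a_n(A_0)\le\rho+\xi$. Therefore
$$a_m(B_0)\le a_m(A_0)\le a_n(A_0)-D(t_-)\le\rho-D(t_-)+\xi.$$
The right-hand side is non-negative, so (7) gives
$$\min_{B_0}F_m\le V-s_n(t_-)+s_m(t_-)+2\xi.\tag{10}$$

**Step 2: the sphere.** Let $\|\delta\|=t_1$ with $\ell_1:=H(\delta)<\infty$. Set
$$A_1:=A(t_1,t_1,\ell_1),\qquad B_2:=A\big(0,t_2,(3\ell_0+\ell_1)/4\big).$$
Inequalities (4) and (6), applied to $B_2$ and multiplied by four, give
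$$V+3\rho-\gamma\ell_1\le4\max\{a_n(B_2),-s_n(t_1)\}+4\xi.\tag{11}$$

Write $W(A):=\mathbb E\max_{\delta'\in A}z^\top\delta'$. By convexity, $B_2\supset\frac34A_0+\frac14A_1$, so $4W(B_2)\ge3W(A_0)+W(A_1)$. Also,
$$W(A_0)\ge s_n(t_-)-a_n(A_0)\ge s_n(t_-)-\rho-\xi.$$
Together with $a_n(B_2)\le s_n(t_2)-W(B_2)$, this yields
$$4a_n(B_2)\le4s_n(t_2)-3s_n(t_-)+3\rho+3\xi-W(A_1).$$

By (5), $F_m(\delta)\ge s_m(t_1)-W(A_1)-\xi+\gamma\ell_1$. If the first term attains the maximum in (11), we thus obtain
$$F_m(\delta)\ge V+s_m(t_1)-4s_n(t_2)+3s_n(t_-)-8\xi.\tag{12}$$
Otherwise, $F_m(\delta)\ge\gamma\ell_1\ge V+4s_n(t_1)-4\xi$, which also implies (12).

**Step 3: comparison.** The right-hand side of (12) minus that of (10) equals
$$s_m(t_1)-s_m(t_-)-4\big(s_n(t_2)-s_n(t_-)\big)-10\xi.$$
Writing the differences as differences of squares and using $s_m\le s_n$, we see that this is at least $nQ/(2s_n(t_-))-10\xi$, where
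$$Q:=(1-q)\frac{s_n(t_-)}{s_n(t_1)}(t_1^2-t_-^2)-4(t_2^2-t_-^2).$$

In case (a), $t_1^2-t_-^2=(48q+576q^2)t^2\le0.14q\sigma^2$, so $s_n(t_-)/s_n(t_1)\ge1-0.07q$. Moreover, $4(t_2^2-t_-^2)\le(48q+169q^2)t^2$. Since $q\le1/2$,
$$Q\ge\big[(1-1.07q)(48q+576q^2)-48q-169q^2\big]t^2\ge40q^2t^2.$$

In case (b), $t_1\le0.4\sigma$, so $s_n(0)/s_n(t_1)\ge0.9$. Hence $Q\ge(180-132.25)t^2\ge40q^2t^2$.

In both cases, $s_n(t_-)\le2\sqrt n\sigma$ and $t_1\le20t$. Therefore
$$\frac{nQ}{2s_n(t_-)}\ge\frac{10\sqrt n\,q^2t^2}{\sigma}\ge1500Lt>10\xi.$$
It follows that $F_m$ has minimizers, and each of them has norm less than
$$t_1\le\max\{(1+24q)\|\delta^\circ\|,\,20t_*\}.\qquad\square$$

## D Proofs of Lemma 1 and the Corollaries

*Proof of Lemma 1.* Set $v:=n/K$, $x:=\log(4KM/\alpha)$, and $R_{kj}:=R(\beta_{kj})$. Conditionally on the data in $I_k$, we can write $X_{V_k}(\beta_{kj}-\beta^*)=\sqrt{R_{kj}}\,g$ with $g\sim N(0,\mathrm I_v)$. Hence
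$$T_{kj}:=\frac{\|Y_{V_k}-X_{V_k}\beta_{kj}\|^2-\|\varepsilon_{V_k}\|^2}{v}=\frac{R_{kj}\|g\|^2-2\sqrt{R_{kj}}\,\varepsilon_{V_k}^\top g}{v}.$$
With probability at least $1-4e^{-x}$,
$$\big|\|g\|^2-v\big|\le2\sqrt{vx}+2x\qquad\text{and}\qquad|\varepsilon_{V_k}^\top g|\le\sigma\sqrt{2.5xv},$$
where the second bound uses Assumption 1. For $C$ large enough, $4\sqrt{x/v}\le\eta/6$. By a union bound, with probability at least $1-\alpha$, all $k$ and $j$ satisfy
$$|T_{kj}-R_{kj}|\le\frac\eta3R_{kj}+\frac{15\sigma^2x}{\eta v}.$$
The claim follows from $\sum_kT_{k\hat\jmath}\le\sum_kT_{kj}$ and $(1+\eta/3)/(1-\eta/3)\le1+\eta$. The same argument applies if the selection and the comparison are restricted to a data-dependent subset of the candidates. $\square$

*Proof of Corollaries 1 and 3.* Apply Lemma 1 with parameters $(\eta/3,\alpha/2)$. Apply the generalization of Theorem 2, with parameters $(\eta/3,\alpha/(2KM))$, to each training set $I_k$ and each penalty $h_j$.

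If $\bar R(j)\le e^n\sigma^2$, Lemma 1 gives
$$R(\beta_{k\hat\jmath})\le K\bar R(\hat\jmath)\le n(2e^n+1)\sigma^2\le e^{2n}\sigma^2.$$
Thus Theorem 2 applies to every selected fit. Averaging its bound over $k$, inserting Lemma 1, and using $(1+\eta/3)^2\le1+\eta$ proves the claims. $\square$

*Proof of Corollary 2.* Apply Corollary 1 with parameters $(1/K,\alpha/2)$, and apply Theorem 3 to each fold with $\alpha/(2K)$ in place of $\alpha$. Theorem 3 bounds the average subsample loss of the candidate $\gamma$ and shows that it is at most $\sigma^2$. Inserting this bound into Corollary 1 completes the proof, because $(1+1/K)(1+24/K)^2\le1+C/K$. $\square$

## E Proof of Theorem 1

**Step 1: construction.** Let $\theta:=\sqrt{1-1/K}=\sqrt{m/n}$. The function $c\mapsto\theta(1-c\theta)/(1-c)$ is strictly increasing on $(0,1)$. We can therefore choose $c\in\{1/3,1/2\}$ such that
$$\tau c(1-c)\ne c\theta(1-c\theta).\tag{13}$$
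Write $\beta=(a,b,v)\in\mathbb R\times\mathbb R\times\mathbb R^{n^2}$ and $\nu(v):=n\|v\|/(c\sqrt m)$. Define
$$\beta^*:=(n^2,1,0),\qquad\Omega(a,b,v):=\max\big\{|a/n+b|,\ |a/n-b|+2\nu(v)\big\}.$$
This is a norm. With $x:=a-n^2$, the loss is
$$R(\beta)=x^2+(b-1)^2+c^2m\,\nu(v)^2/n^2.$$

**Step 2: reduction to three variables.** Consider a training sample ($N=m$) or the full sample ($N=n$). For $\nu\ge0$, define $J_N(x,b,\nu;\lambda)$ from the objective (1) as follows: minimize the squared-error term over $\{v:\nu(v)\le\nu\}$, replace $\nu(v)$ by $\nu$ in the penalty, and subtract $\lambda n$. This function is convex in $(x,b,\nu)$. Every solution $(a,b,v)$ of (1) yields a minimizer $(x,b,\nu(v))$ of $J_N$.

Let $Z$ consist of the last $n^2$ columns of the sample's design, and let $\varsigma_{\min}$ and $\varsigma_{\max}$ be the extremes of its $N$ singular values. For all $y\in\mathbb R^N$ and $r\ge0$,
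$$(\|y\|-r\varsigma_{\max})_+\le\min_{\|v\|\le r}\|y-Zv\|\le(\|y\|-r\varsigma_{\min})_+.$$
By standard Gaussian tail bounds and the Borel–Cantelli lemma, the following hold almost surely:

- $\varsigma_{\min}/n\to1$ and $\varsigma_{\max}/n\to1$;
- the Gram matrix of the noise and the first two columns, divided by $N$, tends to $\mathrm I_3$;
- Assumption 1 holds for all large $n$, and $\sigma\to1$.

Consequently, $J_N$ converges locally uniformly in $(x,b,\nu,\lambda)$ to
$$J^{(c')}(x,b,\nu;\lambda):=\tfrac12(s-c'\nu)_+^2+\lambda\max\{b,2\nu-b\},\qquad s:=\sqrt{1+x^2+(b-1)^2}.$$
Here $c'=c$ for the training samples and $c'=c\theta$ for the full sample.

For $\lambda>0$, the limit is coercive, because $\max\{b,2\nu-b\}\ge\max\{|b|,\nu\}$. By convexity, along any sequence of tuning parameters with a positive limit, the minimizers of $J_N$ are bounded, and their limit points minimize $J^{(c')}$.

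**Step 3: the limit problem.** We claim that $J^{(c')}$ has a minimizer with $(x,b)=(0,1)$ only if $\lambda=c'(1-c')$, and that in this case all of its minimizers have this form.

At a point $(0,1,\nu)$, the first term of $J^{(c')}$ has vanishing derivative in $b$. The subgradients of $\max\{b,2\nu-b\}$ with respect to $(b,\nu)$ have the form $(1-2\mu,2\mu)$, where $0<\mu<1$ is possible only if $\nu=b$. Optimality in $b$ therefore forces $\mu=1/2$ and $\nu=1$. Optimality in $\nu$ then reads $\lambda=c'(1-c')$.

Conversely, let $\lambda=c'(1-c')$. The inequalities $\frac12y_+^2\ge(1-c')y-\frac12(1-c')^2$ and $\max\{b,2\nu-b\}\ge\nu$ give
$$J^{(c')}\ge(1-c')s-\tfrac12(1-c')^2,$$
with equality at $(0,1,1)$. Hence every minimizer has $s=1$, which proves the claim.

**Step 4: conclusion.** The grid contains points that converge to $c(1-c)$. By Steps 2 and 3, the average subsample losses of these candidates tend to zero. Lemma 1 with $\eta=1$ and $\alpha=n^{-2}$ then shows that $\bar R(\hat\jmath)\to0$ almost surely.

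By Steps 2 and 3 again, every limit point of $\hat\lambda$ equals $c(1-c)$, so $\tau\hat\lambda\to\tau c(1-c)$. In view of (13), no minimizer of the full-sample limit $J^{(c\theta)}$ at this value has $(x,b)=(0,1)$. The set of these minimizers is compact, and therefore
$$\liminf R\big(\tilde\beta(\tau\hat\lambda)\big)>0.\qquad\square$$
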